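\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{convention}[equation]{Convention}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\bdy}{\partial}
\newcommand{\DT}{\boxtimes}
\newcommand{\Alg}{\mathcal{A}}
\newcommand{\Lon}{\mathcal{L}}
\newcommand{\HFa}{\widehat{\mathit{HF}}}
\newcommand{\CFa}{\widehat{\mathit{CF}}}
\newcommand{\CFDa}{\widehat{\mathit{CFD}}}
\newcommand{\CFAa}{\widehat{\mathit{CFA}}}
\newcommand{\CFDAa}{\widehat{\mathit{CFDA}}}
\newcommand{\BSD}{\mathit{BSD}}
\newcommand{\BSA}{\mathit{BSA}}
\newcommand{\BSDA}{\mathit{BSDA}}
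\newcommand{\SFH}{\mathit{SFH}}
\newcommand{\SFC}{\mathit{SFC}}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title[Handlebodies, compressing disks, and bordered Floer homology]{Sharp detection of handlebodies and compressing disks by bordered Floer homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For any $3$-manifold $Y$ with connected boundary of genus $g$, we prove that the endomorphism algebra of $\CFDa(Y)$ has dimension at least $2^g$, with equality exactly when $Y$ is the connected sum of a handlebody and an integer homology sphere $L$-space. We also show that the ungraded, untwisted bordered invariants determine which curves in the boundary bound disks, whether or not the curves separate. Finally, we replace the length bound in Alishahi-Lipshitz's version of the Casson-Long algorithm, a polynomial of degree $3^{2g}$, by a linear bound whose dependence on the Lipschitz constant of the diffeomorphism is optimal.
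\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many applications of Heegaard Floer homology rest on theorems that recover topology from the algebra. It detects the Thurston norm~\cite{OS04b}, tautness of sutured manifolds~\cite{Juh08}, and, through its module structure, $S^1\times S^2$ summands~\cite{HN13}. For manifolds with boundary, the first things one would like to recover are the compressing disks. Bordered Floer homology~\cite{LOT18} recognizes the solid torus (see~\cite{HRW22}), and Alishahi-Lipshitz showed that in any genus it detects whether there is a compressing disk with homologically essential boundary~\cite{AL19}. They later proved that, among irreducible homology handlebodies, the handlebodies are those for which a certain morphism complex with twisted coefficients has $0$-dimensional support~\cite[Theorem 1.1]{AL24}. They also gave a similar test for whether a mapping class extends over a given compression body, and bounded the search for such a compression body.

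In this paper we strengthen each of the three results of~\cite{AL24}. First, handlebodies are detected among all manifolds with connected boundary, by a single integer that involves neither twisted coefficients nor gradings. Write
\[
E(Y)=H_*\Mor\bigl(\CFDa(Y),\CFDa(Y)\bigr).
\]

\begin{theorem}\label{thm:rank}
Let $Y$ be a bordered $3$-manifold with connected boundary of genus $g\geq 1$. Then
\[
\dim_{\FF_2}E(Y)\ \geq\ |\Tors H_1(Y)|^2\cdot 2^{b_1(Y)}\ \geq\ 2^g .
\]
Moreover, $\dim_{\FF_2}E(Y)=2^g$ if and only if $Y$ is the connected sum of a handlebody and an integer homology sphere $L$-space.
\end{theorem}

The $L$-space summand is unavoidable, since summing with the Poincar\'e sphere does not change $\CFDa(Y)$.

Second, recognizing handlebodies is a special case of finding all of the compressing disks. To allow several boundary components we use the special bordered-sutured manifolds of~\cite{AL24}, recalled in Section~\ref{sec:invariants}. These include bordered manifolds with connected boundary, for which $\BSD=\CFDa$. To a simple closed curve $\gamma$ in a bordered surface $F$ we associate a type $\mathit{DA}$ bimodule $\Lon_\gamma$ over $\Alg(F)$, depending only on $F$ and $\gamma$.

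\begin{theorem}\label{thm:disk}
Let $Y$ be a special bordered-sutured manifold with bordered boundary $F$, and let $\gamma\subset F$ be a simple closed curve. Then $\gamma$ bounds a disk in $Y$ if and only if $\Lon_\gamma\DT\BSD(Y)$ is contractible. If $Y$ is a bordered manifold with connected boundary, this is also equivalent to
\[
H_*\Mor\bigl(\CFDa(Y),\Lon_\gamma\DT\CFDa(Y)\bigr)=0.
\]
\end{theorem}

\begin{corollary}\label{cor:kernel}
For each component $\Sigma$ of $\bdy Y$, the ungraded homotopy type of $\BSD(Y)$ determines the kernel of $\pi_1(\Sigma)\to\pi_1(Y)$ and the characteristic compression body of $\Sigma$ in $Y$. In particular, it determines whether $\Sigma$ is incompressible.
\end{corollary}

Theorem~\ref{thm:disk} applies to separating curves, which the tests in~\cite{AL19} do not see. For instance, $\CFDa(Y)$ determines whether a manifold with $H_2(Y)=0$ is a boundary sum of two manifolds with boundaries of positive genus, because in such a manifold a disk separates if and only if its boundary does. In the introduction to~\cite{AL19}, detection of boundary sums was considered unlikely.

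The next corollary removes the gradings from~\cite[Corollary 1.2]{AL24} and also identifies the parameterization of the boundary.

\begin{corollary}\label{cor:hb}
Let $H$ be a bordered handlebody and $Y$ a bordered $3$-manifold with the same parameterizing surface. Then $\CFDa(Y)\simeq\CFDa(H)$ as ungraded type $D$ structures if and only if $Y\cong H\#N$ as bordered manifolds, for some integer homology sphere $L$-space $N$.
\end{corollary}

The extension test of~\cite[Theorem 1.3]{AL24} combines a condition on first homology with the dimension of the support of a twisted complex. Neither is needed:

\begin{corollary}\label{cor:extend}
Let $C$ be a compression body with a special bordered-sutured structure, let $\gamma_1,\dots,\gamma_n$ be a basis for $C$, and set $\Lon_C=\bigoplus_i\Lon_{\gamma_i}$. Let $\psi$ be a strongly based diffeomorphism of the outer boundary. Then $\psi$ extends over $C$ if and only if
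\[
\Lon_C\DT\BSDA(\psi)\DT\BSD(C)
\]
is contractible. For a bordered handlebody $H$, $\psi$ extends over $H$ if and only if $\CFDAa(\psi)\DT\CFDa(H)\simeq\CFDa(H)$.
\end{corollary}

The modules above can be computed by the algorithm in~\cite{AL19}, so these tests are effective. Theorem~\ref{thm:disk} does, however, examine one curve at a time, and we do not obtain a single finite test for incompressibility; see Remark~\ref{rem:finite}.

Third, we consider whether $\psi$ extends over some compression body. Casson-Long showed that this is decidable~\cite{CL85}, and Agol-Ren recently extended their enumeration of minimal compressions to all mapping classes~\cite{AR26}. The Casson-Long method finds one short meridian and then enlarges the compression body it spans until the result is invariant. In~\cite{AL24}, each enlargement cubes the bound on the length. We show that each need only multiply it by the Lipschitz constant of $\psi$. Here a \emph{length function} counts, with positive weights, the intersections of a curve with the edges of a fixed graph (Section~\ref{sec:compress}).

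\begin{theorem}\label{thm:bound}
Let $\Sigma$ be a closed surface of genus $g\geq2$ with a length function $\ell$. Let $\psi$ be a diffeomorphism of $\Sigma$, and suppose that $r\geq 1$ satisfies $\ell(\psi(\gamma))\leq r\,\ell(\gamma)$ for all simple closed curves $\gamma$. If $\psi$ extends over a compression body $C$ which has a meridian of length $L$, then $\psi$ extends over a nontrivial compression body $C'\subset C$ with a basis of at most $g$ curves, each of length at most
\[
r^{2g-2}L.
\]
For every $g$, the exponent $2g-2$ cannot be lowered, even if the bound is multiplied by a constant depending on $g$.
\end{theorem}

For pseudo-Anosov $\psi$, the bound in~\cite[Theorem 1.5]{AL24} is expressed in terms of a quantity $M(\psi)$. It is the $2g$-fold iterate of $x\mapsto(1+r(\psi))x+r(\psi)x^3$, evaluated at $c(\psi)+c'(\psi)$, where $r(\psi)$, $c(\psi)$, and $c'(\psi)$ are read off from an invariant train track~\cite[Section 8]{AL24}. Length there means intersection number with the triangulation dual to the track.

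\begin{corollary}\label{cor:M}
If a pseudo-Anosov map $\psi$ extends over a nontrivial compression body, then it extends over one with a basis of total length at most
\[
g\cdot r(\psi)^{2g-2}\bigl(c(\psi)+c'(\psi)\bigr).
\]
So, this number can replace $M(\psi)$ in~\cite[Theorem 1.5]{AL24}.
\end{corollary}

The inequality in Theorem~\ref{thm:rank} comes from Lidman's computation of $\mathit{HF}^\infty$~\cite{Lid10} and a monotonicity property of Mark's cup homology~\cite{Mar08} in characteristic $2$. (Subgroups of $H^1$ on which the triple cup product vanishes were used earlier, with twisted coefficients, by Levine-Ruberman~\cite{LR16}.) For the case of equality, a ribbon homology cobordism~\cite{DLVW22} turns the dimension count into the module structure needed for a theorem of Hedden-Ni~\cite{HN13}. The bimodule $\Lon_\gamma$ is a bordered form of longitude Floer homology~\cite{Eft05,Hed07}, and our use of Juh\'asz's non-vanishing theorem is modeled on the treatment of tangles in~\cite{AL19}. Theorem~\ref{thm:bound} follows the outline of~\cite{CL85}, but always surgers along a shortest wave; Maskit's proof of the planarity theorem~\cite{Mas65} is a precedent for this kind of minimal choice.

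\begin{convention}
All $3$-manifolds are compact and oriented and, apart from product cobordisms on disconnected surfaces, connected. Diffeomorphisms preserve orientation. Floer homology is over $\FF_2$, and $\simeq$ means homotopy equivalence of ungraded objects. Singular homology is over $\ZZ$ unless noted.
\end{convention}

Section~\ref{sec:cb} fixes terminology for compression bodies, and Section~\ref{sec:invariants} states the results we use from Floer theory. Theorem~\ref{thm:rank} is proved in Section~\ref{sec:rank}, and Theorem~\ref{thm:disk} and its corollaries in Section~\ref{sec:disk}. Section~\ref{sec:compress}, which depends only on Section~\ref{sec:cb}, proves Theorem~\ref{thm:bound}.

\section{Compression bodies and doubles}\label{sec:cb}

This section recalls standard facts about compression bodies, from~\cite{Bon83} and~\cite[Section 2]{BV17}, and records two elementary lemmas.

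Let $\Sigma$ be a closed, connected, oriented surface of genus $g\geq1$, and $\Delta$ a collection of disjoint essential simple closed curves in $\Sigma$. The \emph{compression body} $C=\Sigma[\Delta]$ is the result of attaching $2$-handles to one side of $\Sigma\times[0,1]$ along $\Delta$ and capping off any sphere boundary components. We call $\Delta$ a \emph{basis} for $C$, the untouched copy of $\Sigma$ the \emph{outer boundary}, and the rest of $\bdy C$ the \emph{inner boundary}. We say $C$ is \emph{nontrivial} if $\Delta\neq\emptyset$. A \emph{meridian} is an essential simple closed curve in $\Sigma$ bounding a disk in $C$. By Dehn's lemma, these are the essential simple curves in the normal closure of $\Delta$.

We identify compression bodies that are diffeomorphic relative to $\Sigma$, which happens exactly when they have the same meridians. So, $\psi$ extends over $C=\Sigma[\Delta]$ if and only if $\psi(C):=\Sigma[\psi(\Delta)]$ equals $C$. Write $C\subset C'$ if every meridian of $C$ is a meridian of $C'$; it suffices to check this on a basis. In that case, $C'$ is obtained by attaching a compression body to each inner boundary component of $C$.

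If $\Sigma$ is a boundary component of a $3$-manifold $Y$, the essential curves in $\Sigma$ that bound disks in $Y$ are the meridians of a unique compression body, the \emph{characteristic compression body}. They normally generate the kernel of $\pi_1(\Sigma)\to\pi_1(Y)$. (For reducible $Y$, pass to the prime summand containing $\Sigma$.)

Let $\kappa(C)=\sum_S\bigl(2\,\mathrm{genus}(S)-1\bigr)$, summed over the inner boundary components of $C$. This is $2g-1$ minus the height of $C$ in the sense of~\cite{BV17}.

\begin{lemma}\label{lem:height}
If $C\subset C'$ then $\kappa(C')\leq\kappa(C)$, with equality only if $C=C'$. In particular, a nontrivial $C$ has $0\leq\kappa(C)\leq 2g-2$, and if $\psi(C)\subset C$ then $\psi$ extends over $C$.
\end{lemma}
\begin{proof}
Compressing a torus, or compressing along a separating essential curve, lowers $\kappa$ by $1$. Compressing along a non-separating curve in a component of genus at least $2$ lowers it by $2$. For the last claim, note that $\kappa(\psi(C))=\kappa(C)$.
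\end{proof}

Let $D(Y)=(-Y)\cup_\bdy Y$ be the double of $Y$. Folding gives a retraction $D(Y)\to Y$.

\begin{lemma}[Compare {\cite[Lemma 3.3]{AL24}}]\label{lem:double}
Let $Y$ have connected boundary of positive genus. Suppose $D(Y)$ is a connected sum of copies of $S^1\times S^2$ and an integer homology sphere $M$. Then $Y$ is the connected sum of a handlebody and a closed manifold.
\end{lemma}
\begin{proof}
Write $Y=Y'\#N$ with $N$ closed and $Y'$ irreducible. Cut $Y'$ along a maximal family of disjoint, non-parallel compressing disks. Each piece $Z$ which is not a ball is irreducible and has nonempty, incompressible boundary with no sphere components. So, $D(Z)$ is irreducible and $b_1(D(Z))\geq b_1(Z)>0$. The disks double to spheres, so $D(Z)$ is a connected summand of $D(Y)$. By uniqueness of prime decompositions it is a summand of $M$, contradicting $b_1(M)=0$. Thus, every piece is a ball and $Y'$ is a handlebody.
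\end{proof}

\section{Invariants}\label{sec:invariants}

We assume familiarity with Heegaard Floer and bordered Floer homology, and list here the theorems that we quote.

\subsection{Closed manifolds}
For closed $M$, the group $\HFa(M)$ is nonzero~\cite[Theorem 1.2]{AL19}, and $\HFa(M\#M')\cong\HFa(M)\otimes\HFa(M')$~\cite{OS04a}. It has dimension $1$ if and only if $M$ is an integer homology sphere $L$-space. It is a module over the exterior algebra $\Lambda^*\bigl((H_1(M)/\Tors)\otimes\FF_2\bigr)$, and $\HFa(\#^gS^1\times S^2)$ is free of rank one.

\begin{theorem}[Hedden-Ni {\cite[Theorem 4]{HN13}}]\label{thm:HN}
If $H_1(M)\cong\ZZ^g$ and $\HFa(M)$ is free of rank one over $\Lambda^*H_1(M;\FF_2)$, then $M$ is the connected sum of $\#^gS^1\times S^2$ and an integer homology sphere $L$-space.
\end{theorem}

A cobordism $V$ from $M_-$ to $M_+$ induces a map $\widehat F_V\colon\HFa(M_-)\to\HFa(M_+)$. This map intertwines the actions of classes $\zeta_\pm\in H_1(M_\pm)$ which are homologous in $V$ (\cite{OS06}; see also~\cite[Section 3]{HN13}). The cobordism is \emph{ribbon} if it can be built from $M_-\times[0,1]$ using only $1$- and $2$-handles.

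\begin{theorem}[Daemi-Lidman-Vela-Vick-Wong {\cite[Theorem 1.19 and Section 4]{DLVW22}}]\label{thm:ribbon}
If $V$ is a ribbon integer homology cobordism between closed $3$-manifolds, then $\widehat F_V$ is injective.
\end{theorem}

Let $\mu_M(a,b,c)=\langle a\cup b\cup c,[M]\rangle$ be the triple cup product form on $H^1(M;\ZZ)$, and let $\iota_\mu$ be contraction with its mod $2$ reduction.

\begin{theorem}[Lidman~\cite{Lid10}]\label{thm:Lidman}
For every torsion $\mathrm{spin}^c$-structure $\mathfrak s$ on a closed $3$-manifold $M$, $\mathit{HF}^\infty(M,\mathfrak s)$ is isomorphic as an $\FF_2[U,U^{-1}]$-module to the homology of
\[
\bigl(\Lambda^*H^1(M;\ZZ)\otimes\FF_2[U,U^{-1}],\ \iota_\mu\otimes U^{-1}\bigr).
\]
\end{theorem}

We use only the rank, which is unaffected by completing with respect to $U$. Lin-Miller Eismeier~\cite{LME24} give an integral refinement in monopole Floer homology.

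\subsection{Sutured manifolds}
For balanced sutured manifolds $X$, $X'$ and a closed manifold $M$, Juh\'asz showed~\cite[Proposition 9.15]{Juh06} that
\begin{equation}\label{eq:sut-sum}
\SFH(X\#M)\cong\SFH(X)\otimes\HFa(M),\qquad \SFH(X\#X')\cong\SFH(X)\otimes\SFH(X')\otimes\FF_2^2.
\end{equation}
A ball with one suture has $\SFH=\FF_2$. Recall that $X$ is \emph{taut} if it is irreducible and $R_\pm$ are incompressible and minimize the Thurston norm in their relative homology class.

\begin{theorem}[Juh\'asz {\cite[Theorem 1.4]{Juh08}}]\label{thm:taut}
A taut balanced sutured manifold has $\SFH\neq0$.
\end{theorem}

\subsection{Bordered and bordered-sutured manifolds}
We suppress arc diagrams and orientations of surfaces from the notation, writing $\Alg(F)$ for the algebra of a parameterized surface $F$. As in~\cite[Section 4.2]{AL24}, a bordered-sutured manifold is \emph{special} if its sutured boundary is a union of disks, each divided in two by a single suture. So, its bordered boundary $F$ is $\bdy Y$ minus some disks. Any $3$-manifold with nonempty boundary has such a structure. A bordered manifold with connected boundary is the case of one disk, and then $\BSD=\CFDa$ and $\BSA=\CFAa$.

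We use admissible diagrams, so all modules are bounded and $\DT$ respects homotopy equivalence. Zarev's pairing theorem~\cite[Theorem 8.7]{Zar09} says that gluing along bordered boundary corresponds to $\DT$; if no bordered boundary remains, the result is the sutured Floer complex $\SFC$. For connected boundary, the duality theorem~\cite[Theorems 1 and 2]{LOT11} gives, for any bounded type $D$ structure $Q$,
\begin{equation}\label{eq:dual}
\Mor\bigl(\CFDa(Y),Q\bigr)\simeq\CFAa(-Y)\DT Q,\qquad\text{and so}\qquad E(Y)\cong\HFa(D(Y)).
\end{equation}
Finally, for a closed manifold $N$ and a sutured manifold $X$, connected sums of Heegaard diagrams give~\cite[Section 4.3]{AL24}
\begin{equation}\label{eq:bs-sum}
\BSD(Y\#N)\simeq\BSD(Y)\otimes\CFa(N),\qquad \BSD(Y\#X)\simeq\BSD(Y)\otimes\SFC(X)\otimes\FF_2^2.
\end{equation}

\section{Dimension of the endomorphism algebra and detection of handlebodies}\label{sec:rank}

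Here we prove Theorem~\ref{thm:rank}. We start with the inequality, which comes from a statement about arbitrary closed manifolds.

\subsection{A lower bound from cup products}
Let $R_n=\FF_2[x_1,\dots,x_n]/(x_1^2,\dots,x_n^2)$, the exterior algebra on $\FF_2^n$. Squaring is additive in $R_n$, so every element without constant term has square zero. For $\mu\in R_n$ homogeneous of degree $3$, let $h_n(\mu)$ be the dimension of the homology of $R_n$ with respect to multiplication by $\mu$.

\begin{lemma}\label{lem:restrict}
If $\mu'\in R_{n-1}$ is obtained from $\mu$ by setting $x_n=0$, then $h_n(\mu)\geq h_{n-1}(\mu')$.
\end{lemma}
\begin{proof}
Write $\mu=\mu'+x_n\eta$ with $\eta\in R_{n-1}$ of degree $2$. For $u,v\in R_{n-1}$,
\[
\mu\cdot(u+x_nv)=\mu'u+x_n(\eta u+\mu'v).
\]
So, $(R_n,\mu)$ is the mapping cone of multiplication by $\eta$ on $(R_{n-1},\mu')$. If $\eta_*$ is the induced map on homology, then $h_n(\mu)=2h_{n-1}(\mu')-2\rank\eta_*$. Since $\eta^2=0$, we have $2\rank\eta_*\leq h_{n-1}(\mu')$.
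\end{proof}

\begin{proposition}\label{prop:cup}
Let $M$ be a closed $3$-manifold and $A\subset H^1(M;\ZZ)$ a direct summand of rank $a$ on which $\mu_M$ vanishes. Then $\dim\HFa(M)\geq|\Tors H_1(M)|\cdot2^a$.
\end{proposition}
\begin{proof}
Extend a basis $e_1,\dots,e_a$ of $A$ to a basis $e_1,\dots,e_n$ of $H^1(M;\ZZ)$, and let $x_1,\dots,x_n$ be the dual basis mod $2$. Then $\mu_M$ reduces to an element $\mu\in R_n$, and multiplication by $\mu$ is the transpose of $\iota_\mu$. By Theorem~\ref{thm:Lidman}, $\mathit{HF}^\infty(M,\mathfrak s)$ has rank $h_n(\mu)$ for each torsion $\mathfrak s$. Setting $x_{a+1},\dots,x_n$ to zero kills $\mu$, so Lemma~\ref{lem:restrict} gives $h_n(\mu)\geq h_a(0)=2^a$.

Thus, the finitely generated $\FF_2[U]$-module $\mathit{HF}^-(M,\mathfrak s)$ has rank at least $2^a$. Its quotient by $U$ injects into $\HFa(M,\mathfrak s)$, so $\dim\HFa(M,\mathfrak s)\geq2^a$. There are $|\Tors H_1(M)|$ torsion $\mathrm{spin}^c$-structures.
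\end{proof}

For example, if $\pi_1(M)$ surjects onto a free group of rank $a$ then $\dim\HFa(M)\geq2^a$.

\subsection{The case of equality}
The equation $\dim\HFa(M)=2^{b_1(M)}$ does not force $M$ to contain an essential sphere, as $0$-surgery on the trefoil shows. For doubles, the following lemma supplies the missing information.

\begin{lemma}\label{lem:free}
Suppose $Y$ has connected boundary of genus $g$ and $H_1(Y)\cong\ZZ^g$. Then $H_1(D(Y))\cong\ZZ^g$, and $\HFa(D(Y))$ contains a free $\Lambda^*H_1(D(Y);\FF_2)$-module of rank one.
\end{lemma}
\begin{proof}
Choose a handle decomposition of $Y$ with one $0$-handle, $m$ $1$-handles, $n$ $2$-handles, and no $3$-handles. Since $\chi(Y)=1-g$, we have $n=m-g$. The cellular boundary map $\ZZ^n\to\ZZ^m$ has cokernel $\ZZ^g$, so it is injective and $H_2(Y)=0$. Sliding and reorienting $1$-handles realizes every change of basis of $\ZZ^m$, so we may assume that the first $g$ $1$-handles give a basis for $H_1(Y)$. Let $H$ be the union of these handles and the $0$-handle. Then $H_*(Y,H)=0$.

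The $4$-manifold $Y\times[0,1]$ is obtained from $H\times[0,1]$ by attaching $1$- and $2$-handles. These handles form a ribbon cobordism $V$ from $\bdy(H\times[0,1])=\#^gS^1\times S^2$ to $\bdy(Y\times[0,1])=D(Y)$. By excision, $H_*(V,\#^gS^1\times S^2)\cong H_*(Y,H)=0$, so by duality $V$ is an integer homology cobordism. In particular, it identifies $H_1(D(Y))$ with $H_1(\#^gS^1\times S^2)$. Under this identification $\widehat F_V$ is a module map, and it is injective by Theorem~\ref{thm:ribbon}. Its image is the desired submodule.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
By Formula~\eqref{eq:dual}, we may work with $\HFa(D(Y))$. Let $p\colon D(Y)\to Y$ be the retraction. Then $A=p^*H^1(Y)$ is a direct summand of $H^1(D(Y))$ of rank $b_1(Y)$. Triple products of elements of $A$ lie in $p^*H^3(Y)=0$. The retraction also gives
\[
H_1(D(Y))\cong H_1(Y)\oplus H_1(Y,\bdy Y)\cong H_1(Y)\oplus H^2(Y),
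\]
so $|\Tors H_1(D(Y))|=|\Tors H_1(Y)|^2$. The first inequality now follows from Proposition~\ref{prop:cup}. The second holds because the image of $H_1(\bdy Y;\QQ)$ in $H_1(Y;\QQ)$ has dimension $g$.

If $Y=H\#N$ with $H$ a handlebody and $N$ closed, then $D(Y)=(\#^gS^1\times S^2)\#N\#(-N)$, so
\begin{equation}\label{eq:HN-dim}
\dim E(H\#N)=2^g\bigl(\dim\HFa(N)\bigr)^2.
\end{equation}
This equals $2^g$ exactly when $N$ is an integer homology sphere $L$-space.

It remains to show that if $\dim E(Y)=2^g$ then $Y$ has the form $H\#N$. Both inequalities are then equalities, so $H_1(Y)\cong\ZZ^g$. The submodule from Lemma~\ref{lem:free} has dimension $2^g$, so it is all of $\HFa(D(Y))$. By Theorem~\ref{thm:HN}, $D(Y)$ is the connected sum of $\#^gS^1\times S^2$ and an integer homology sphere. Now apply Lemma~\ref{lem:double}.
\end{proof}

\section{Detecting compressing disks and extensions of diffeomorphisms}\label{sec:disk}

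In this section we construct $\Lon_\gamma$, prove Theorem~\ref{thm:disk}, and deduce its corollaries.

Let $\gamma$ be a simple closed curve in the interior of $F$. Start with the identity bordered-sutured cobordism $[0,1]\times F$ and remove an open tubular neighborhood of $\{1/2\}\times\gamma$. On the new boundary torus, place two oppositely oriented sutures along its intersection with $\{1/2\}\times F$. Call the result $W_\gamma$, and define
\[
\Lon_\gamma=\BSDA(W_\gamma).
\]

\begin{proof}[Proof of Theorem~\ref{thm:disk}]
Let $Y_\gamma=W_\gamma\cup_FY$. This is the exterior in $Y$ of a copy $\gamma'$ of $\gamma$ pushed into the interior, with two sutures along the surface framing. By the pairing theorem, $\Lon_\gamma\DT\BSD(Y)\simeq\BSD(Y_\gamma)$.

Suppose $\gamma$ bounds a disk in $Y$. Then $\gamma'$ is an unknot and, since parallel copies of $\gamma$ bound disjoint disks, the sutures are Seifert longitudes. So, $Y_\gamma=Y\#X_0$, where $X_0$ is a solid torus with two meridional sutures. One Heegaard diagram for $X_0$ is a torus with disjoint, parallel, essential circles $\alpha$ and $\beta$, with a disk removed from each of the two annuli between them. It is admissible and has no generators. By Formula~\eqref{eq:bs-sum}, $\BSD(Y_\gamma)$ is contractible. In the case of connected boundary, it follows that the morphism complex in the statement is acyclic.

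Now suppose $\gamma$ does not bound a disk in $Y$. Give $-Y$ a special bordered-sutured structure matching $F$, and let
\[
X=(-Y)\cup_FW_\gamma\cup_FY.
\]
Each sutured disk of $Y$ joins with an annulus in $\bdy W_\gamma$ and a disk of $-Y$ to form a sphere with one suture. So, $X$ is the connected sum of the sutured manifold $D(Y)\setminus\mathrm{nbd}(\gamma)$ with some balls, each having one suture. Write
\[
D(Y)\setminus\mathrm{nbd}(\gamma)=X'\#M,
\]
where $M$ is closed and $X'$ is irreducible with torus boundary.

We claim that $X'$ is taut. The regions $R_\pm$ are annuli, so $X'$ is balanced and $R_\pm$ minimize the Thurston norm. Their cores are parallel to $\gamma$. If one of them were compressible, then $\gamma$ would be null-homotopic in $D(Y)$. Applying the retraction, $\gamma$ would be null-homotopic in $Y$, and by Dehn's lemma it would bound a disk in $Y$. This proves the claim.

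By Theorem~\ref{thm:taut}, $\SFH(X')\neq0$. Since also $\HFa(M)\neq0$, Formula~\eqref{eq:sut-sum} gives $\SFH(X)\neq0$. On the other hand,
\[
\SFC(X)\simeq\BSA(-Y)\DT\Lon_\gamma\DT\BSD(Y),
\]
so $\Lon_\gamma\DT\BSD(Y)$ is not contractible. In the case of connected boundary, Formula~\eqref{eq:dual} identifies $\SFC(X)$ with the morphism complex in the statement, which therefore has nonzero homology.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:kernel}]
Every simple closed curve in $\Sigma$ can be isotoped into $F$. By Theorem~\ref{thm:disk}, the ungraded homotopy type of $\BSD(Y)$ determines which of these curves bound disks. These curves determine the characteristic compression body and normally generate the kernel.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hb}]
The ``if'' direction is Formula~\eqref{eq:bs-sum}. Conversely, suppose $\CFDa(Y)\simeq\CFDa(H)$, and choose a basis for $H$ consisting of $g$ curves. By Theorem~\ref{thm:disk}, the same curves bound disks in $Y$, which we may take to be disjoint. A regular neighborhood of $\bdy Y$ and these disks is diffeomorphic, respecting the parameterizations, to $H$ minus a ball. Hence, $Y\cong H\#N$ as bordered manifolds, with $N$ closed. Since $E(Y)\cong E(H)$, Formula~\eqref{eq:HN-dim} gives $\dim\HFa(N)=1$.
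\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:extend}]
We regard $\psi$ as the identity on the inner bordered boundary. By the pairing theorem, $\BSDA(\psi)\DT\BSD(C)$ is the invariant of $C$ with its outer boundary reparameterized by $\psi^\epsilon$, where $\epsilon=\pm1$ depends on the convention for mapping cylinders. By Theorem~\ref{thm:disk}, its product with $\Lon_C$ is contractible if and only if every $\psi^\epsilon(\gamma_i)$ is a meridian of $C$, that is, $\psi^\epsilon(C)\subset C$. By Lemma~\ref{lem:height}, this holds if and only if $\psi^\epsilon$, or equivalently $\psi$, extends over $C$.

If $\psi$ extends over $H$, then reparameterizing by $\psi$ gives an equivalent bordered manifold, so $\CFDAa(\psi)\DT\CFDa(H)\simeq\CFDa(H)$. Conversely, given such an equivalence,
\[
\Lon_H\DT\CFDAa(\psi)\DT\CFDa(H)\simeq\Lon_H\DT\CFDa(H),
\]
which is contractible by Theorem~\ref{thm:disk}. So, $\psi$ extends, by the first part.
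\end{proof}

\begin{remark}\label{rem:finite}
Since $\Alg(F)$ is a finite set, there are only finitely many type $D$ structures over it with at most $n$ generators. By Corollary~\ref{cor:kernel}, only finitely many characteristic compression bodies occur among the manifolds they represent. So, there is a finite set of curves, depending only on $F$ and $n$, on which it suffices to run the test of Theorem~\ref{thm:disk} in order to decide incompressibility. We have no explicit bound on the lengths of these curves.
\end{remark}

\section{Compressing surface diffeomorphisms}\label{sec:compress}

It remains to prove Theorem~\ref{thm:bound}. We prove the upper bound in Section~\ref{sec:upper} and show that it is sharp in Section~\ref{sec:sharp}.

Let $T\subset\Sigma$ be a finite embedded graph with a positive weight on each edge. If $\alpha$ is a curve or arc which is transverse to $T$ and misses its vertices, its \emph{weight} $|\alpha|$ is the sum of the weights at its intersections with $T$. The associated \emph{length function} assigns to a simple closed curve $\gamma$ the least weight $\ell(\gamma)$ of a curve isotopic to $\gamma$ in $\Sigma$. The length used in~\cite[Section 8]{AL24} is the case of a triangulation with all weights equal to $1$.

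\subsection{Surgery along a shortest wave}\label{sec:upper}
The main point is that two systems of meridians can be combined without increasing the length of the longest curve.

\begin{lemma}\label{lem:merge}
Let $A$ and $B$ each be a collection of disjoint meridians of a compression body $C$, all of weight at most $t$. Then there is a collection $\Delta$ of disjoint meridians of $C$, all of weight at most $t$, with $\Sigma[A]\subset\Sigma[\Delta]$ and $\Sigma[B]\subset\Sigma[\Delta]$.
\end{lemma}
\begin{proof}
During the proof we allow inessential curves, and discard them at the end. Perturb $A$ and $B$ so that they are transverse and do not cross on $T$. Choose families $D_A$ and $D_B$ of disjoint disks in $C$ bounded by $A$ and $B$. By an innermost circle argument, we may assume that $D_A$ and $D_B$ meet transversely, in arcs only. We induct on the number of arcs. If there are none, take $\Delta=A\cup B$.

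Otherwise, an \emph{outermost half-disk} is a disk $P$ cut off from a component of $D_A$ or of $D_B$ by an arc of $D_A\cap D_B$, and containing no other such arc. Its \emph{wave} is the arc $P\cap\Sigma$. Among the outermost half-disks in both families, choose one, $P$, whose wave $w$ has least weight. By symmetry, assume that $P\subset D_A$.

The arc that cuts off $P$ lies in some component $D$ of $D_B$, and divides it into half-disks $D_1$ and $D_2$. Let $v_i=D_i\cap\Sigma$. Each $D_i$ contains an outermost half-disk, possibly $D_i$ itself, whose wave lies in $v_i$. Hence,
\[
|w|\leq|v_1|\qquad\text{and}\qquad|w|\leq|v_2|.
\]
Replace $D$ by the two disks $D_1\cup P$ and $D_2\cup P$, pushed off $P$ to opposite sides. Since $P$ meets $D_B$ only in the arc $D_1\cap D_2$, the new family is again disjoint and embedded, and it meets $D_A$ in fewer arcs. The two new boundary curves have weights
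\[
|v_i|+|w|\leq|v_1|+|v_2|\leq t.
\]
The curve $\bdy D$ is a band sum of them, so the normal closure of the new collection contains that of $B$. The result follows by induction.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:bound}]
Let $\Delta_0$ consist of one meridian of $C$, of weight $L$. Suppose we have a collection $\Delta_k$ of disjoint meridians of $C$, each of weight at most $r^kL$. Since $\psi$ extends over $C$, each curve in $\psi(\Delta_k)$ is isotopic to a meridian of $C$ of weight at most $r^{k+1}L$. Combine these curves with $\Delta_k$ one at a time, using Lemma~\ref{lem:merge}. This gives a collection $\Delta_{k+1}$ of disjoint meridians of $C$, each of weight at most $r^{k+1}L$. The compression bodies $C_k=\Sigma[\Delta_k]\subset C$ satisfy
\[
C_k\subset C_{k+1}\qquad\text{and}\qquad\psi(C_k)\subset C_{k+1}.
\]
By Lemma~\ref{lem:height}, $2g-2\geq\kappa(C_0)\geq\kappa(C_1)\geq\cdots\geq0$, so $C_k=C_{k+1}$ for some $k\leq2g-2$. Then $\psi(C_k)\subset C_k$, so $\psi$ extends over $C'=C_k$.

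Finally, we reduce the number of curves. Suppose a planar component of $\Sigma\setminus\Delta_k$ is adjacent to a different component along a curve $\delta$. Then $\delta$ is in the normal closure of the other curves, and we may delete it. When no such deletion is possible, either the complement is connected, and there are at most $g$ curves, or it has $m\geq2$ components of positive genera $g_1,\dots,g_m$, and there are $g-\sum g_i+m-1<g$ curves.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:M}]
By~\cite[Lemma 8.4]{AL24}, $\ell(\psi(\gamma))\leq r(\psi)\ell(\gamma)$ for all simple closed curves $\gamma$. By~\cite[Lemma 8.7]{AL24}, a nontrivial compression body over which $\psi$ extends has a meridian of length at most $c(\psi)+c'(\psi)$. Apply Theorem~\ref{thm:bound}. The proof of~\cite[Theorem 1.5]{AL24} uses $M(\psi)$ only as a bound for the total length of a basis.
\end{proof}

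\subsection{Sharpness of the exponent}\label{sec:sharp}
The last sentence of Theorem~\ref{thm:bound} follows by letting $r\to\infty$ in the next proposition.

\begin{proposition}\label{prop:sharp}
For each $g\geq2$ there are a handlebody $H$ of genus $g$, a diffeomorphism $\psi$ of $\Sigma=\bdy H$, and constants $r_0$ and $L_0$ with the following properties.
\begin{enumerate}
\item The only nontrivial compression body $C'\subset H$ over which $\psi$ extends is $H$ itself.
\item For each $r\geq r_0$ there is a length function $\ell$ so that $\ell(\psi(\gamma))\leq r\,\ell(\gamma)$ for all $\gamma$, some meridian of $H$ has length $L_0$, and every basis for $H$ contains a curve of length at least $r^{2g-2}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $H$ be a ball with $g$ handles, indexed by $\ZZ/g$ and arranged so that a rotation $\rho$ of order $g$ takes handle $i$ to handle $i+1$. Half-planes through the axis divide $\Sigma$ into one-holed tori $P_i=\rho^i(P_0)$. Let $l_i=\rho^i(l_0)\subset P_i$ be a curve running once over handle $i$. Let $c$ be a curve in the interior of $P_1$, parallel to $\bdy P_1$ and disjoint from $l_1$; it is a meridian.

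Let $h$ be the diffeomorphism of $H$ that slides one foot of handle $0$ around a parallel copy of $l_1$. On $\Sigma$ it is supported in $P_0\cup P_1$ and fixes $l_i$ for $i\neq0$. Choose the direction of the slide so that $h_*[l_0]=[l_0]+[l_1]$ in $H_1(H)$. Set $\psi=h\circ\rho$. Then
\[
\psi(l_i)=l_{i+1}\quad(0\leq i\leq g-2),\qquad \psi_*[l_{g-1}]=[l_0]+[l_1]\in H_1(H).
\]

(1) The characteristic polynomial of $\psi$ on $H_1(H;\QQ)$ is $x^g-x-1$, which is irreducible by a theorem of Selmer~\cite{Sel56}. The kernel $J$ of $H_1(\Sigma;\QQ)\to H_1(H;\QQ)$ is dual to $H_1(H;\QQ)$ under the intersection pairing. So, the characteristic polynomial of $\psi$ on $J$ is $x^g+x^{g-1}-1$. In particular, $J$ has no proper nonzero invariant subspace, and the trace of $\psi$ on $J$ is $-1$.

Suppose $\psi$ extends over a nontrivial $C'\subset H$. The kernel $J'$ of $H_1(\Sigma;\QQ)\to H_1(C';\QQ)$ is an invariant subspace of $J$, and $g-\dim J'$ is the total genus of the inner boundary of $C'$. If $J'=J$, then $C'$ is a handlebody, so $C'=H$. Otherwise, $J'=0$. Then the inner boundary has components $S_1,\dots,S_m$ of total genus $g$, with $m\geq2$ because $C'$ is nontrivial, and
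\[
H_1(\Sigma;\QQ)\cong H_1(C';\QQ)=\bigoplus_jH_1(S_j;\QQ).
\]
Since $H$ is obtained from $C'$ by attaching a handlebody to each $S_j$, the space $J$ is the direct sum of the nonzero subspaces $J\cap H_1(S_j;\QQ)$. The map $\psi$ permutes these summands, and by irreducibility it preserves none of them. So, its trace on $J$ is $0$, a contradiction.

(2) Let $K=2g-2$ and $a_k=\psi^{-k}(l_{g-1})$. We claim that $c$ is disjoint from $a_0,\dots,a_{K-1}$. For $k\leq g-1$ this is clear, since $a_k=l_{g-1-k}$. In particular, $a_{g-1}\subset P_0=P_g$. The map $\psi^{-1}=\rho^{-1}\circ h^{-1}$ sends $P_j\cup\dots\cup P_g$ into $P_{j-1}\cup\dots\cup P_g$. So, for $i\leq g-2$, the curve $a_{g-1+i}$ lies in $P_2\cup\dots\cup P_g$, which misses $c$. This proves the claim.

Write $\imath$ for geometric intersection number, and fix a finite collection $\Phi$ of curves filling $\Sigma$. Since $\Phi$ fills, there is an $r_0\geq1$ so that
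\[
\imath(\gamma,\psi^{-1}(\Phi))+\imath(\gamma,a_{K+1})\leq r_0\,\imath(\gamma,\Phi)
\]
for all simple closed curves $\gamma$. For $r\geq r_0$, define
\[
\ell(\gamma)=\imath(\gamma,\Phi)+\sum_{k=0}^Kr^{K-k}\,\imath(\gamma,a_k).
\]
This is the length function of the weighted graph formed by the geodesic representatives of $\Phi$ and $a_0,\dots,a_K$ in any hyperbolic metric. We have
\[
\ell(\psi(\gamma))=\imath(\gamma,\psi^{-1}(\Phi))+\imath(\gamma,a_{K+1})+r\sum_{k=1}^Kr^{K-k}\,\imath(\gamma,a_k)\leq r\,\ell(\gamma).
\]
By the claim, $L_0=\ell(c)=\imath(c,\Phi)+\imath(c,a_K)$ does not depend on $r$. Finally, $a_0$ is nonzero in $H_1(H)$, so any basis for $H$ contains a curve $\gamma$ with $\imath(\gamma,a_0)\geq1$. This curve has $\ell(\gamma)\geq r^K$.
\end{proof}

\end{document}
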